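\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step~#1.}}

\begin{document}
\title[Chaotic extinction]{Chaotic extinction for a diffusive Hamilton-Jacobi equation with critical absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite time extinction for the equation $\partial_t u-\Delta_p u+|\nabla u|^{p-1}=0$ is shown not to be self-similar in general. Consider a smooth bounded domain $D$ of $\R^N$, $N\ge2$, and any vector field with a trapping region in $D$. If $p<2$ is close enough to $2$, then finitely many small balls can be removed from $D$ so that an open set of non-negative solutions to the Dirichlet problem behave as follows: they vanish at the self-similar rate at some time $T$, in the shape of a narrow Gaussian whose center follows the vector field, with a prescribed accuracy, in the time variable $-\log(T-t)$. This yields an open set of solutions having no extinction profile, solutions which are periodic in self-similar variables and, if $N\ge3$, chaotic solutions. The proof relies on a chain of three singular limits leading to the logarithmic heat equation with an arbitrary drift.
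\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, $2N/(N+2)<p<2$, and let $\Omega$ be a smooth bounded domain of $\R^N$. Non-negative solutions to the diffusive Hamilton-Jacobi equation with critical absorption
\begin{align}
&\partial_t u-\Delta_p u+|\nabla u|^{p-1}=0\ , \qquad (t,x)\in(0,\infty)\times\Omega\ , \label{i1}\\
&u=0 \ \text{ on } (0,\infty)\times\partial\Omega\ , \qquad u(0)=u_0\ , \label{i2}
\end{align}
become extinct at a finite time $T$. Diffusion and absorption have the same homogeneity, so the natural candidates for the behavior as $t\to T$ are the solutions with separate variables $((2-p)(T-t)_+)^{1/(2-p)}f(x)$, where
\begin{equation}
\Delta_p f+f-|\nabla f|^{p-1}=0 \ \text{ in } \Omega\ , \qquad 0\le f\in W_0^{1,p}(\Omega)\ . \label{i3}
\end{equation}
In the whole space and for $p>2N/(N+1)$, Iagar and Lauren\c{c}ot classified the radial profiles, first in dimension one \cite{IL18} and then in all dimensions \cite{IL17}. They also proved in \cite{IL17} that radially non-increasing solutions with fast enough exponential decay converge to one of these profiles. Their proof uses a variational structure which, as they point out, is only available for such solutions. This raises the question whether the variational structure is a mere technical convenience, or whether self-similar extinction can fail without it.

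We show that it can fail, and that any flow of $\R^N$ with a trapping region can be simulated in the approach to extinction. Call \emph{perforation} of a smooth bounded domain $D$ a set obtained by removing from $D$ finitely many disjoint closed balls contained in $D$. It is again a smooth bounded domain. Functions are always extended by zero, and $\|\cdot\|$ is the norm of $L^2(\R^N)$. Given $c>0$ and a non-zero solution $u$ with extinction time $T$, we define its shape and its barycenter in logarithmic time by
\begin{equation}
t(\sigma):=T-\frac T3e^{-\sigma/c}\ ,\qquad U(\sigma):=\frac{u(t(\sigma))}{\|u(t(\sigma))\|}\ ,\qquad X(\sigma):=\int x\,U(\sigma,x)^2\,dx \label{i4}
\end{equation}
for $\sigma\ge0$. Finally, $\G_z(x):=(2\pi\ell^2)^{-N/4}e^{-|x-z|^2/4\ell^2}$ is the normalized Gaussian with center $z$ and width $\ell$. Our main result reads:

\begin{theorem}\label{thm1}
Let $D\subset\R^N$ be a smooth bounded domain and $b$ a bounded Lipschitz vector field on $\R^N$, with flow $\Phi$. Let $K\subset D$ be a non-empty compact set such that $\Phi_\tau(K)\subset\mathrm{int}\,K$ for all $\tau>0$, and let $\ve\in(0,1/2)$. There are $\ell\in(0,\ve)$, $c>0$, and $p_0\in(2N/(N+2),2)$ with the following property. For each $p\in(p_0,2)$ there are $C>0$ and a perforation $\Omega$ of $D$, with
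\begin{equation}
|D\setminus\Omega|<\ve\ ,\qquad \sup_{z\in K}\|\G_z\|_{L^2(\R^N\setminus\Omega)}\le\ell^{3/2}/4\ , \label{i5}
\end{equation}
such that every non-negative solution to \eqref{i1}-\eqref{i2} with
\begin{equation}
\|u_0-\G_{x_0}\|\le\ell^{3/2}\quad\text{ for some } x_0\in K \label{i6}
\end{equation}
satisfies:
\begin{itemize}
\item[(a)] $C^{-1}(T-t)^{1/(2-p)}\le\|u(t)\|\le C(T-t)^{1/(2-p)}$ for $t\in[0,T)$;
\item[(b)] $\|U(\sigma)-\G_{X(\sigma)}\|\le\ell^{3/2}/2$ for $\sigma\ge0$;
\item[(c)] $|X(0)-x_0|\le\ve$ and
$$
\big|X(\sigma+\tau)-\Phi_\tau(X(\sigma))\big|\le\ve\ ,\qquad \sigma\ge0\ ,\quad 0\le\tau\le1/\ve\ .
$$
In addition, $\mathrm{dist}(X(\sigma),K)\le\ve$ for $\sigma\ge0$, and $X(\sigma)\in K$ for $\sigma\ge1$.
\end{itemize}
\end{theorem}

By \eqref{i5}, the data satisfying \eqref{i6} form a set with non-empty interior in the cone of non-negative functions of $L^2(\Omega)$, which thus contains functions of $C_c^\infty(\Omega)$. The conclusions hold all the way to the extinction time. Two particular choices of $b$ give the next results.

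\begin{theorem}\label{thm2}
Let $D\subset\R^N$, $N\ge2$, be a smooth bounded domain. For every $p<2$ close enough to $2$ there is a perforation $\Omega$ of $D$ with the following properties.
\begin{itemize}
\item[(a)] For a non-empty open set of non-negative initial data, $((2-p)(T-t))^{-1/(2-p)}u(t)$ is bounded in $L^2(\Omega)$ and stays, as $t\to T$, at a positive distance from the set of all solutions to \eqref{i3}, including zero.
\item[(b)] There are $\lambda\in(0,1)$ and a bounded non-negative solution $u$ to \eqref{i1}-\eqref{i2}, which does not have separate variables, such that
$$
u(T-\lambda(T-t))=\lambda^{1/(2-p)}u(t)\ ,\qquad t\in[0,T]\ .
$$
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm3}
Let $D\subset\R^N$, $N\ge3$, be a smooth bounded domain. There are a solid torus in $D$ and two disjoint compact subsets $\Sigma_0$, $\Sigma_1$ of one of its cross-sections such that, for every $p<2$ close enough to $2$, some perforation $\Omega$ of $D$ has the following property. For every sequence $(i_k)_{k\ge1}$ in $\{0,1\}$, there is a bounded non-negative solution to \eqref{i1}-\eqref{i2} whose barycenter winds infinitely many times around the torus before extinction and ends its $k$-th turn in $\Sigma_{i_k}$, for all $k\ge1$.
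\end{theorem}

These results contrast with the theory initiated by Berryman and Holland \cite{BH80} for the fast diffusion equation, see also \cite{BGV12}. In particular, if the absorption is removed from \eqref{i1}, then in any smooth bounded domain the rescaled solution approaches a stationary profile along a sequence of times \cite{SV94}. Self-similar extinction also holds for the fast diffusion equation with critical zero order absorption \cite{FV01,dPS02}. Theorem~\ref{thm2}~(a) excludes convergence even along a sequence. Theorem~\ref{thm2}~(b) shows that \eqref{i1}, written in self-similar variables, has in general no strict Lyapunov functional.

The idea of realizing vector fields in a scalar parabolic equation is due to Pol\'a\v{c}ik \cite{Po91,Po95}. Dancer and Pol\'a\v{c}ik \cite{DP99} did so for spatially homogeneous semilinear equations. In these works the nonlinearity is tailored to the vector field, and the dynamics takes place on an unstable invariant manifold. Our realization is only approximate. On the other hand, the equation is the isotropic equation \eqref{i1}, the vector field is encoded in the domain, and it is followed by an open set of solutions.

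We now outline the proof. Small holes act as a potential term $Wu^{p-1}$, with $W>0$ arbitrary. This is the ``strange term'' of Cioranescu and Murat \cite{CM82}, see \cite{DMM97,AB02} for the $p$-Laplacian. We take $W=V+1/(2-p)$, where $V$ may now have any sign. In self-similar variables, the large constant combines with the growth term and produces the nonlinearity $v\log v$ as $p\to2$, a limit also used in \cite{WZ19}. The logarithmic heat equation has Gaussian steady states \cite{BM76,AC17}, which are stable up to translations and multiplication by a constant. The key point is that the gradient absorption turns a suitable oscillating potential $V$ into a drift. Indeed, $V$ can be chosen to imprint on the solution a fine sawtooth pattern $e^\chi$, and $|\nabla v|$ then acts on the envelope as a transport term whose velocity is the average of $\nabla\chi/|\nabla\chi|$. This average is an arbitrary vector field of length less than one. The mechanism recalls the ratchets of statistical physics \cite{Re02}. All three limits only hold on bounded time intervals. We therefore isolate a one-step property which survives them and which can be iterated up to the extinction time, thanks to the homogeneity of \eqref{i1}. Section~\ref{s2} gathers preliminary results, the limits are performed in Section~\ref{s3}, and the theorems are proved in Sections~\ref{s4} and~\ref{s5}.

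Two limitations should be kept in mind. The exponent $p$ has to be close to $2$, and we do not know whether the results extend to the whole range $(2N/(N+2),2)$. Also, the domain is essential in the construction, and nothing is claimed here about non-radial solutions in $\R^N$.

\section{Well-posedness and compactness}\label{s2}

The principal part of all the parabolic equations below is $\Delta_r$ for some $r\in(2N/(N+2),2]$. They are posed in a smooth bounded domain $O$, with homogeneous Dirichlet conditions. A \emph{solution} on $[0,S]$ is a non-negative function in $C([0,S];L^2(O))\cap L^r(0,S;W_0^{1,r}(O))$ which satisfies the equation in the sense of distributions. By interpolation it belongs to $L^k((0,S)\times O)$ for some $k>2$, so that all our lower order terms are square integrable.

Set $H:=L^2(O)$. An \emph{energy of degree} $r\in(1,2]$ is a convex lower semicontinuous functional $\E:H\to[0,\infty]$ with $\E(0)=0$ and $\E(\lambda v)=|\lambda|^r\E(v)$ for $\lambda\neq0$. Let $g\in L^2(0,S;H)$ and let $v_0$ lie in the closure of the domain of $\E$. By \cite[Th\'eor\`eme~3.6]{Br73}, the problem $v'+\partial\E(v)\ni g$, $v(0)=v_0$, has a unique solution $v\in C([0,S];H)\cap H^1_{loc}((0,S];H)$. Moreover $\E(v)\in L^1(0,S)$ and
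\begin{equation}
\frac12\frac{d}{ds}\|v\|^2+r\E(v)=\langle g,v\rangle\ ,\qquad \frac{d}{ds}\E(v)+\|v'\|^2=\langle g,v'\rangle\ . \label{b1}
\end{equation}
By monotonicity, the solutions defined above are of this form, $g$ collecting lower order terms.

The first lemma is a variant, for weakly converging initial data, of the classical stability of gradient flows under Mosco convergence \cite{At84}.

\begin{lemma}\label{lemb1}
Let $r\in(2N/(N+2),2]$, $0\le W\in L^\infty(O)$, and $\E(v):=\frac1r\int_O(|\nabla v|^r+W|v|^r)$ on $W_0^{1,r}(O)$, with $\E=\infty$ elsewhere. Let $\E_n$ be energies of degrees $r_n\to r$ such that, along any subsequence:
\begin{itemize}
\item[(E1)] if $\E_n(z_n)$ is bounded then $(z_n)$ is relatively compact in $H$, and $z_n\to z$ implies $\E(z)\le\liminf\E_n(z_n)$;
\item[(E2)] each $\varphi\in C_c^\infty(O)$ is the limit in $H$ of some $\varphi_n$ with $\E_n(\varphi_n)\to\E(\varphi)$.
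\end{itemize}
Assume that $v_n'+\partial\E_n(v_n)\ni g_n$, $v_n(0)\rightharpoonup v_0$ in $H$, and $g_n\rightharpoonup g$ in $L^2(0,S;H)$. Let $v$ solve $v'+\partial\E(v)\ni g$, $v(0)=v_0$. Then, for a subsequence, $v_n\to v$ in $C([s_0,S];H)$ for all $s_0>0$, and $\E_n(v_n(s))\to\E(v(s))$ for a.e.\ $s$.
\end{lemma}

\begin{proof}
The first identity in \eqref{b1} bounds $\sup\|v_n\|$ and $\int_0^S\E_n(v_n)$. The second one, multiplied by $s$, bounds $s\E_n(v_n(s))$ and $\int_0^Ss\|v_n'\|^2ds$. By (E1) and the Arzel\`a-Ascoli theorem, a subsequence converges in $C([s_0,S];H)$ and weakly in $H^1(s_0,S;H)$, for all $s_0>0$, to some function $\bar v$. Fatou's lemma gives $\E(\bar v)\in L^1(0,S)$. With $\varphi$ and $\varphi_n$ as in (E2), we pass to the limit in
$$
\int_{s_1}^{s_2}\big[\langle g_n-v_n',\varphi_n-v_n\rangle+\E_n(v_n)-\E_n(\varphi_n)\big]\,ds\le0\ ,\qquad 0<s_1<s_2\le S\ ,
$$
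and obtain $\bar v'+\partial\E(\bar v)\ni g$ by density. As $\bar v\in L^\infty(0,S;H)\cap L^r(0,S;W_0^{1,r}(O))$, this equation implies $\bar v\in C([0,S];H)$.

Next, let $h\in\partial\E_n(v_n)$ and $\lambda\ge1$. The subgradient inequality at $\pm\lambda\varphi_n$ and the identity $\langle h,v_n\rangle=r_n\E_n(v_n)$ give $|\langle h,\varphi_n\rangle|\le\lambda\E_n(\varphi_n)+\lambda^{-1}\E_n(v_n)$. Integrating over $(0,s)$ with $\lambda=s^{-1/2}$, we find $|\langle v_n(s)-v_n(0),\varphi_n\rangle|\le C(\varphi)\sqrt s$ for $s\le1$. Hence $\bar v(0)=v_0$ and $\bar v=v$.

Finally, the first identity in \eqref{b1} shows that $\int_{s_0}^S\E_n(v_n)\to\int_{s_0}^S\E(v)$. Since $\liminf\E_n(v_n(s))\ge\E(v(s))$, it follows that $\E_n(v_n)\to\E(v)$ in $L^1(s_0,S)$.
\end{proof}

We also need a standard consequence of strict convexity, compare \cite{Vi84}.

\begin{lemma}\label{lemb2}
Let $r_n\to r>1$ and $F_n\rightharpoonup F$ in $L^1(O;\R^N)$. Then $\int|F|^r\le\liminf\int|F_n|^{r_n}$. If $\limsup\int|F_n|^{r_n}\le\int|F|^r<\infty$, then $F_n\to F$ in measure.
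\end{lemma}

\begin{proof}
For $M>0$, put $F^M:=F\mathbf 1_{\{|F|\le M\}}$ and
$$
B_n:=|F_n|^{r_n}-|F^M|^{r_n}-r_n|F^M|^{r_n-2}F^M\cdot(F_n-F^M)\ge0\ .
$$
Then $\int B_n=\int|F_n|^{r_n}-\int|F^M|^r+o(1)$, which gives the first claim. If $L\le M$ and $\gamma>0$, then $B_n\ge c(L,\gamma)>0$ on $\{|F|\le L,\ |F_n-F|\ge\gamma\}$ for $n$ large. Letting $n\to\infty$ and then $M\to\infty$ gives the second one.
\end{proof}

From now on, $\eta:=2-p$.

\begin{proposition}\label{propb3}
For $0\le u_0\in L^2(\Omega)$, the problem \eqref{i1}-\eqref{i2} has a global solution. Every solution has a non-increasing $L^2$-norm, vanishes after a finite time, and is bounded on $[t_0,\infty)\times\Omega$ in terms of $t_0>0$ and of a bound for $\|u_0\|$.

If $u_0\in L^\infty(\Omega)$, then the solution $u$ is bounded and unique. If in addition $u_n$ are solutions with $u_n(0)\rightharpoonup u_0$ in $L^2(\Omega)$, then $u_n\to u$ in $C_{loc}((0,\infty);L^2(\Omega))$.
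\end{proposition}

\begin{proof}
For $g\in L^2((0,S)\times\Omega)$, let $u_g$ solve $\partial_tu_g-\Delta_pu_g=g$ and \eqref{i2}. Since $2(p-1)<p$, the estimate \eqref{b1} and Lemmas~\ref{lemb1} and~\ref{lemb2} show that $g\mapsto-|\nabla(u_g)_+|^{p-1}$ is continuous, compact, and sublinear on $L^2((0,S)\times\Omega)$. Schauder's theorem gives a fixed point, and testing with $(u_g)_-$ shows that $u_g\ge0$. Any solution satisfies $\frac{d}{dt}\|u\|^2\le-c\|u\|^p$, whence extinction. It also lies below the solution to the same problem without absorption. The latter is bounded by $\|u_0\|_\infty$, and obeys an $L^2$-$L^\infty$ smoothing estimate because $p>2N/(N+2)$, see \cite{Ve79} or \cite[Chapter~V]{DB93}.

Let now $u_1$, $u_2$ be two bounded solutions with the same initial condition. Put $w:=u_1-u_2$ and $F:=|\nabla u_1|^{p-2}\nabla u_1-|\nabla u_2|^{p-2}\nabla u_2$. Since $1<p<2$,
$$
F\cdot\nabla w\ge c|F||\nabla w|\ ,\qquad \big||\nabla u_1|^{p-1}-|\nabla u_2|^{p-1}\big|\le|F|\le C|\nabla w|^{p-1}\ .
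$$
Testing with $w_+^k$, $k\ge2$, gives
$$
\frac1{k+1}\frac d{dt}\int w_+^{k+1}\le\int w_+^{k-1}|F|\,\big(w_+-ck|\nabla w|\big)\le Ck^{1-p}\int w_+^{k+1-\eta}\ ,
$$
as the middle integrand is positive only where $|\nabla w|\le w_+/(ck)$. By H\"older's inequality, $\|w_+(t)\|_{k+1}^\eta\le Ck^{1-p}t$ with $C$ independent of $k$. Letting $k\to\infty$ proves uniqueness. The last statement follows from uniqueness and Lemmas~\ref{lemb1} and~\ref{lemb2}.
\end{proof}

\section{A chain of auxiliary problems}\label{s3}

Let $D$, $b$, $K$ be as in Theorem~\ref{thm1}. We fix a compact neighborhood $K'\subset D$ of $K$ and $\kappa>0$ with $\kappa\|b\|_\infty<1$. The Gaussian $G(y):=e^{N/2-|y|^2/4}$ solves $\Delta G+G\log G=0$, and we write $G_z:=G(\cdot-z)$. For $\ell\in(0,1)$ we set
$$
O:=\ell^{-1}D\ ,\qquad \beta(y):=\kappa\ell\,b(\ell y)\ ,\qquad \delta:=\|G\|\,\ell^{3/2}\ .
$$
We consider, for $s\in(0,3)$, the Dirichlet problems for the equations
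\begin{align}
\partial_sv&=\Delta v-\beta\cdot\nabla v+v\log v &&\text{in } O\ , \label{P1}\\
\partial_sv&=\Delta v-\ell|\nabla v|-Vv+v\log v &&\text{in } O\ , \label{P2}\\
\partial_sv&=\Delta_pv-\ell|\nabla v|^{p-1}-Vv^{p-1}+(v-v^{p-1})/\eta &&\text{in } O\ , \label{P3}\\
\partial_sv&=\Delta_pv-\ell|\nabla v|^{p-1}+v/\eta &&\text{in } O'\ , \label{P4}
\end{align}
where $V\in C(\overline O)$ and $O'$ is a perforation of $O$. The last one is \eqref{i1} in self-similar variables, after a dilation. We shall obtain each equation as a limit of the next one.

\subsection{The tracking property}\label{s3.1}

For $v\in H\setminus\{0\}$, put $\hat v:=\|G\|v/\|v\|$ and $Y(v):=\|v\|^{-2}\int y\,v^2\,dy$.

\begin{definition}\label{defc1}
One of the above problems has the \emph{tracking property} with constant $C_0$ if every solution $v$ with $\|v(0)-G_\xi\|\le\delta$ for some $\xi\in\ell^{-1}K'$ satisfies, for all $s\in[1,3]$, $v(s)\neq0$ and
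\begin{equation}
\Big|\frac{\|v(s)\|}{\|G\|}-1\Big|<C_0\delta\ ,\qquad |Y(v(s))-\xi-s\beta(\xi)|<C_0\delta\ ,\qquad \big\|\hat v(s)-G_{Y(v(s))}\big\|<\frac\delta2\ . \label{c1}
\end{equation}
\end{definition}

For fixed $\ell$, we say that problems $P_n$ \emph{converge} to a problem $P$ if the following holds. Whenever $v_n$ solves $P_n$ along a subsequence and $\|v_n(0)\|$ is bounded, there is a solution $v$ to $P$ such that, for a further subsequence, $v_n(0)\rightharpoonup v(0)$ in $H$ and $v_n\to v$ in $C([1,3];H)$.

\begin{lemma}\label{lemc2}
If $P_n$ converges to $P$ and $P$ has the tracking property, then so does $P_n$ for $n$ large, with the same constant.
\end{lemma}

\begin{proof}
Otherwise the property fails for some $(v_n,\xi_n,s_n)$, and we may assume that these converge to $(v,\xi,s)$. By weak lower semicontinuity, $\|v(0)-G_\xi\|\le\delta$, so that $v(s)\ne0$ and \eqref{c1} holds for $(v,\xi,s)$. The inequalities are strict, $v_n(s_n)\to v(s)$ in $H$, and $Y$ is continuous on $H\setminus\{0\}$ since $O$ is bounded. This is a contradiction for $n$ large.
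\end{proof}

\subsection{Motion of the Gaussian}\label{s3.2}

The operator $-\Delta-1-\log G=-\Delta+|y|^2/4-N/2-1$ on $L^2(\R^N)$ is a harmonic oscillator with eigenvalues $-1,0,1,\dots$. Let $e_0$ and $e_1,\dots,e_N$ be the normalized multiples of $G$ and $\partial_1G,\dots,\partial_NG$. They span the eigenspaces for $-1$ and $0$. For $\mu>0$ and $\rho\in H^1(\R^N)$, set
$$
q_\mu(\rho):=\int\big[|\nabla\rho|^2-(1+\log(G+\mu))\rho^2\big]\,dy\ .
$$

\begin{lemma}\label{lemc3}
For each $\gamma>0$ there is $\mu\in(0,\gamma)$ such that
$$
q_\mu(\rho)+\langle\rho,e_0\rangle^2+\sum_{j=0}^N\langle\rho,e_j\rangle^2\ge(1-\gamma)\|\rho\|^2\ ,\qquad\rho\in H^1(\R^N)\ .
$$
\end{lemma}

\begin{proof}
The inequality holds for $\mu=\gamma=0$ by the spectral theorem. Assume that it fails for some $\mu_n\to0$ and $\|\rho_n\|=1$. Then $(\rho_n)$ is bounded in $H^1(\R^N)$ and $\limsup_n\int_{\{|y|>L\}}\rho_n^2\le C/L^2$ for $L$ large. A subsequence thus converges in $L^2(\R^N)$, and Fatou's lemma contradicts the case $\mu=\gamma=0$.
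\end{proof}

\begin{proposition}\label{propc4}
There is $C_0>0$, independent of $\ell$, such that \eqref{P1} has the tracking property with constant $C_0$ for all small $\ell$.
\end{proposition}

\begin{proof}
Let $v$ and $\xi$ be as in Definition~\ref{defc1}. Constants do not depend on $\ell$, $v$, $\xi$, $s$, and $o(\cdot)$ refers to $\ell\to0$, uniformly in $v$, $\xi$, $s$. A quantity is \emph{negligible} if it is $O(\ell^k)$ for all $k$. Observe that
$$
|\beta|\le\ell\ ,\qquad |\nabla\beta|\le C\ell^2\ ,\qquad \ell^2=o(\delta)\ ,\qquad \delta^2/\ell=o(\delta)\ .
$$
Fix $\zeta_0\in C_c^\infty(D;[0,1])$ equal to one near $K'$, and put
$$
\zeta(y):=\zeta_0(\ell y)\ ,\qquad z:=\xi+s\beta(\xi)\ ,\qquad \Gamma:=\zeta G_z\ ,\qquad \rho:=v-\Gamma\ .
$$
We have $|y-z|\le C/\ell$ in $O$ and $|y-z|\ge c/\ell$ where $\zeta\ne1$. Hence $\|\rho(0)\|\le\delta+o(\delta)$ and
\begin{equation}
\partial_s\rho=\Delta\rho-\beta\cdot\nabla\rho+v\log v-\Gamma\log\Gamma-R\ , \label{c2}
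\end{equation}
where $R=\zeta(\beta-\beta(\xi))\cdot\nabla G_z$ up to negligible terms. In particular $\|R\|\le C\ell^2$.

\step1 For $\mu>0$, the mean value theorem gives
$$
(v\log v-\Gamma\log\Gamma)\rho\le(1+\log(G_z+|\rho|))\rho^2\le(1+\log(G_z+\mu)+\mu)\rho^2+C_\mu|\rho|^{2+4/N}\ .
$$
We test \eqref{c2} with $\rho\in H_0^1(O)$ and use the Gagliardo-Nirenberg inequality to obtain
\begin{equation}
\frac12\frac d{ds}\|\rho\|^2+q_\mu(\rho(\cdot+z))\le(\mu+C\ell^2)\|\rho\|^2+C_\mu\|\rho\|^{4/N}\|\nabla\rho\|^2+C\ell^2\|\rho\|\ . \label{c3}
\end{equation}
Taking $\mu=1$, Gronwall's lemma and a continuity argument give $C_1>0$ such that, for small $\ell$,
\begin{equation}
\sup_{[0,3]}\|\rho\|^2+\int_0^3\|\nabla\rho\|^2\,ds\le C_1\delta^2\ . \label{c4}
\end{equation}

\step2 Let $c_j:=\langle\rho,\zeta e_j(\cdot-z)\rangle$, which differs from $\langle\rho,e_j(\cdot-z)\rangle$ by a negligible amount. Write $v\log v-\Gamma\log\Gamma=(1+\log G_z)\rho+Q$. Where $\zeta=1$,
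$$
0\le Q=v\log(v/G_z)-v+G_z\le\rho^2/G_z\ ,
$$
while $|Q|\le C\ell^{-2}(1+v^2)$ in the rest of $O$. Since $|e_j|\le C(1+|y|)G$, the product of $Q$ and $\zeta e_j(\cdot-z)$ has integral $O(\delta^2/\ell)=o(\delta)$. The terms coming from $\beta$ and $dz/ds$ are $O(\ell\delta)$ after an integration by parts. Testing \eqref{c2} with $\zeta e_j(\cdot-z)$ therefore gives
\begin{equation}
c_0'=c_0+o(\delta)\ ,\qquad c_j'=o(\delta)\ ,\quad 1\le j\le N\ . \label{c5}
\end{equation}

\step3 Let $m:=\|\rho\|^2-\sum_{j=0}^Nc_j^2$. Fix $\gamma>0$ with $e^{-2}+2\gamma C_1<4/25$, and let $\mu$ be given by Lemma~\ref{lemc3}. By that lemma and \eqref{c3}-\eqref{c5},
$$
\frac12m'\le-m+2\gamma C_1\delta^2+o(1)\|\nabla\rho\|^2+o(\delta^2)\ .
$$
Integrating and using \eqref{c4}, we get $m(s)\le(e^{-2s}+2\gamma C_1+o(1))\delta^2$. Let $\rho^\perp$ be the component of $\rho$ orthogonal to all the $e_j(\cdot-z)$. We have shown that $\|\rho^\perp(s)\|\le2\delta/5$ for $s\in[1,3]$ and $\ell$ small.

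\step4 Fix $s\in[1,3]$. As $|c_j|\le C\delta$, Taylor's formula provides $a$ and $z'$ with $|a-1|+|z'-z|\le C\delta$ such that $r:=v-aG_{z'}$ satisfies $\|r-\rho^\perp\|=o(\delta)$. In particular, $\langle r,G_{z'}\rangle$ and $\langle r,(y-z')G_{z'}\rangle$ are $o(\delta)$. Moreover $\int|y-z'|r^2\,dy\le C\delta^2/\ell=o(\delta)$. Expanding $v^2=(aG_{z'}+r)^2$, we conclude that
$$
\|v\|=a\|G\|+o(\delta)\ ,\qquad Y(v)=z'+o(\delta)\ ,\qquad \|\hat v-G_{Y(v)}\|\le2\delta/5+o(\delta)\ .
$$
This proves \eqref{c1}.
\end{proof}

In the rest of this section $\ell$ is fixed, and constants may depend on it.

\subsection{From a drift to a potential}\label{s3.3}

We fix $p_1\in(2N/(N+2),2)$ with $p_1\ge3/2$, and $m>2$ such that $W_0^{1,p_1}(O)\subset L^m(O)$. The next estimate handles the logarithmic term.

\begin{lemma}\label{lemc5}
Let $\E$ be an energy and let $v\ge0$ solve $v'+\partial\E(v)\ni g$ on $[0,3]$. Assume that $\|v(0)\|\le M$ and, for a.e.\ $s$,
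$$
\|v\|_m^{p_1}\le M(1+\E(v))\ ,\qquad \langle g,v\rangle\le\frac12\E(v)+M(1+\|v\|^2)+\int v^2\log v\,dy\ .
$$
Then $\sup\|v\|$, $\int_0^3\E(v)\,ds$, and $\int_0^3\|v\|_k^k\,ds$ are bounded in terms of $M$, where $k:=2+p_1(1-2/m)>2$.
\end{lemma}

\begin{proof}
Put $I:=\|v\|^2$. For $\gamma>0$, Jensen's inequality and $\log(\gamma\|v\|_m/I)\le\gamma\|v\|_m/I$ give
$$
\int v^2\log v\,dy\le\frac I{m-2}\log\frac{\|v\|_m^m}I\le\frac{m\gamma}{m-2}\|v\|_m+C_\gamma(e+I)\log(e+I)\ .
$$
For $\gamma$ small, \eqref{b1} yields $I'+\E(v)/2\le C(e+I)\log(e+I)$, whence the first two bounds. The third one follows from $\|v\|_k^k\le\|v\|_m^{p_1}\|v\|^{k-p_1}$.
\end{proof}

We next build the sawtooth functions.

\begin{lemma}\label{lemc6}
There are $\chi_n\in C^\infty(\overline O)$ such that $\chi_n\to0$ uniformly, $|\nabla\chi_n|\to\infty$ in measure, and $\nu_n:=\nabla\chi_n/|\nabla\chi_n|\rightharpoonup\beta/\ell$ weakly-$*$ in $L^\infty(O)$. Here $\nu_n:=0$ where $\nabla\chi_n=0$.
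\end{lemma}

\begin{proof}
The field $\beta/\ell$ is continuous and has length less than one. By a diagonal argument, we may replace it by a field which equals $\theta_Qe_Q$ on each cube $Q$ of a finite grid covering $O$, with $\theta_Q\in[0,1)$ and $|e_Q|=1$. Let $\psi_Q\in C^\infty(\R^N)$ be positive in the interior of $Q$ and zero elsewhere. Let $\varsigma_Q$ be smooth and $1$-periodic, with $\varsigma_Q'>0$ in $(0,(1+\theta_Q)/2)$ and $\varsigma_Q'<0$ in $((1+\theta_Q)/2,1)$. Define
$$
\chi_n(y):=\frac1n\sum_Q\psi_Q(y)\,\varsigma_Q(n^2e_Q\cdot y)\ .
$$
In $Q$ we have $\nabla\chi_n=n\psi_Q\varsigma_Q'(n^2e_Q\cdot y)e_Q+O(1/n)$. Thus $|\nabla\chi_n|\to\infty$ and $\nu_n-\mathrm{sign}(\varsigma_Q'(n^2e_Q\cdot y))e_Q\to0$ in measure. The mean value of $\mathrm{sign}\,\varsigma_Q'$ is $\theta_Q$, and the claim follows.
\end{proof}

\begin{proposition}\label{propc7}
Let $\phi_n:=e^{\chi_n}$ and $V_n:=(\Delta\phi_n-\ell|\nabla\phi_n|)/\phi_n$. The problems \eqref{P2} with $V=V_n$ converge to \eqref{P1}.
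\end{proposition}

\begin{proof}
Define $\E_n(v):=\frac12\int\phi_n^2|\nabla(v/\phi_n)|^2$ on $H_0^1(O)$, so that $\partial\E_n(v)=-\Delta v+v\Delta\phi_n/\phi_n$. Since $\phi_n\to1$ uniformly, (E1) and (E2) hold with $r=2$, $W=0$, and $\varphi_n=\phi_n\varphi$. Let $v_n$ be solutions with bounded initial data, and $w_n:=v_n/\phi_n$. Then $v_n'+\partial\E_n(v_n)=g_n$, where
$$
g_n:=-\ell\phi_nh_n+v_n\log v_n\ ,\qquad h_n:=|\nabla w_n+w_n\nabla\chi_n|-w_n|\nabla\chi_n|\ .
$$
As $w_n\ge0$, we have $|h_n|\le|\nabla w_n|$. Lemma~\ref{lemc5} thus applies and bounds $g_n$ and $\nabla w_n$ in $L^2((0,3)\times O)$. After extraction, Lemma~\ref{lemb1} provides limits $v\geq0$ and $g$. The convergence of the energies implies that $w_n(s)\to v(s)$ in $H_0^1(O)$ for a.e.\ $s$.

It remains to identify $g$. We have $|h_n-\nu_n\cdot\nabla w_n|\le2|\nabla w_n|$ everywhere and
$$
0\le h_n-\nu_n\cdot\nabla w_n\le\frac{|\nabla w_n|^2}{2w_n|\nabla\chi_n|}\quad\text{ where } w_n|\nabla\chi_n|>0\ .
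$$
On $\{v>0\}$ the denominator tends to infinity in measure. On $\{v=0\}$ we have $\nabla v=0$ a.e., so that $\nabla w_n\to0$ in measure. Hence $h_n-\nu_n\cdot\nabla w_n\to0$ in measure in $(0,3)\times O$, and therefore weakly in $L^2$. Since $\nabla w_n\to\nabla v$ in $L^1((0,3)\times O)$, Lemma~\ref{lemc6} gives $g=-\beta\cdot\nabla v+v\log v$.
\end{proof}

\subsection{From the logarithm to a power}\label{s3.4}

\begin{proposition}\label{propc8}
Let $V\in C(\overline O)$ and $p_n\in[p_1,2)$ with $p_n\to2$. The problems \eqref{P3} with $p=p_n$ converge to \eqref{P2}.
\end{proposition}

\begin{proof}
Let $\E_n(v):=\frac1{p_n}\int|\nabla v|^{p_n}$ on $W_0^{1,p_n}(O)$. The space $W_0^{1,p_1}(O)$ is compactly embedded in $H$, and its intersection with $H^1(O)$ is $H_0^1(O)$. Together with Lemma~\ref{lemb2}, this gives (E1) with $r=2$ and $W=0$, while (E2) holds with $\varphi_n=\varphi$. The right-hand side is now
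$$
g_n:=-\ell|\nabla v_n|^{p_n-1}-Vv_n^{p_n-1}+j_n(v_n)\ ,\qquad j_n(a):=\frac{a-a^{p_n-1}}{2-p_n}\ .
$$
For $a\ge0$ we have $j_n(a)\le a\log a$ and $|j_n(a)|\le\max\{a,\sqrt a\}\,|\log a|$, and $j_n(a)\to a\log a$ locally uniformly. Lemma~\ref{lemc5} thus applies and bounds $g_n$ in $L^2((0,3)\times O)$. By Lemmas~\ref{lemb1} and~\ref{lemb2}, $v_n\to v$ and $\nabla v_n\to\nabla v$ in measure for a subsequence. The weak limit of $g_n$ is therefore $-\ell|\nabla v|-Vv+v\log v$.
\end{proof}

\subsection{From a potential to holes}\label{s3.5}

The homogenization result needed here is classical at the elliptic level \cite{CM82,DMM97,AB02}. We include a proof, as we also need the convergence of the gradients.

\begin{proposition}\label{propc9}
Let $p\in[p_1,2)$ and $V\in C(\overline O)$ be such that $W:=V+1/\eta>0$ in $\overline O$. There are perforations $O_n$ of $O$, with $|O\setminus O_n|\to0$, such that the problems \eqref{P4} in $O_n$ converge to \eqref{P3}.
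\end{proposition}

\begin{proof}
Let $h:=1/n$. Below, $i$ runs over the points of $h\mathbb Z^N$ for which the closed cube $Q_i$ with center $i$ and side $h$ lies in $O$. Recall that $p<N$. Define $a_i$ by
$$
\omega\,a_i^{N-p}=W(i)h^N\ ,\qquad \omega:=|\mathbb S^{N-1}|\Big(\frac{N-p}{p-1}\Big)^{p-1}\ ,
$$
and let $\varrho:=h^\alpha$ with $1<\alpha<N/(N-p)$. Then $\max_ia_i/\varrho$, $\varrho/h$, and $h^N\varrho^{p-N}$ tend to zero. Set
$$
O_n:=O\setminus\bigcup_i\overline B(i,a_i)\ ,\qquad B_n:=\bigcup_iB(i,\varrho)\ ,
$$
so that $|B_n|\to0$. Let $\E_n(v):=\frac1p\int|\nabla v|^p$ on $W_0^{1,p}(O_n)\subset H$, and let $\E$ be as in Lemma~\ref{lemb1} with $r=p$.

\step1 We check (E1). Compactness is clear. Let $z_n\to z$ with $\E_n(z_n)$ bounded, and let $m_i(t)$ be the mean of $z_n$ on $\partial B(i,t)$. By H\"older's inequality,
\begin{equation}
\omega\,t_1^{N-p}|m_i(t_2)-m_i(t_1)|^p\le\int_{B(i,t_2)}|\nabla z_n|^p\ ,\qquad 0<t_1<t_2\le h/2\ . \label{c6}
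\end{equation}
With $(t_1,t_2)=(\varrho,h/2)$, this and Poincar\'e's inequality give
$$
\int_{Q_i}|z_n-m_i(\varrho)|^p\le C\big(h^p+h^N\varrho^{p-N}\big)\int_{Q_i}|\nabla z_n|^p\ .
$$
Hence $\sum_im_i(\varrho)\mathbf 1_{Q_i}\to z$ in $L^p(O)$. Since $m_i(a_i)=0$, \eqref{c6} with $(t_1,t_2)=(a_i,\varrho)$ yields
$$
\liminf\int_{B_n}|\nabla z_n|^p\ge\lim\sum_iW(i)h^N|m_i(\varrho)|^p=\int W|z|^p\ .
$$
On the other hand, $\mathbf 1_{O\setminus B_n}\nabla z_n\rightharpoonup\nabla z$ in $L^1(O)$. Lemma~\ref{lemb2}, applied to this sequence, gives (E1). It also shows that
\begin{equation}
\E_n(z_n)\to\E(z)\quad\Longrightarrow\quad\nabla z_n\to\nabla z\ \text{ in measure.} \label{c7}
\end{equation}

\step2 We check (E2). Let $\vartheta_n$ be the continuous function which vanishes in the holes, equals one outside $B_n$, and is radial and $p$-harmonic in each annulus $\{a_i<|y-i|<\varrho\}$. Explicit integration gives $\int_{B(i,\varrho)}|\nabla\vartheta_n|^p=(1+o(1))W(i)h^N$, uniformly in $i$. Thus $\varphi_n:=\vartheta_n\varphi$ satisfies $\varphi_n\to\varphi$ and $\int_{B_n}|\nabla\varphi_n|^p\to\int W|\varphi|^p$, whence $\E_n(\varphi_n)\to\E(\varphi)$.

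\step3 Solutions $v_n$ to \eqref{P4} in $O_n$ satisfy $v_n'+\partial\E_n(v_n)\ni g_n:=-\ell|\nabla v_n|^{p-1}+v_n/\eta$. If their initial data are bounded in $H$, then $g_n$ is bounded in $L^2((0,3)\times O)$ by \eqref{b1}. By Lemma~\ref{lemb1} and \eqref{c7}, a subsequence converges to a solution to
$$
\partial_sv-\Delta_pv+Wv^{p-1}=-\ell|\nabla v|^{p-1}+v/\eta\ ,
$$
which is \eqref{P3}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{s4}

Let $\ell$ be small and $c:=\kappa\ell^2$. By Proposition~\ref{propc4}, \eqref{P1} has the tracking property with constant $C_0$. We apply Lemma~\ref{lemc2} three times. Proposition~\ref{propc7} provides $V$ for which \eqref{P2} has this property. Proposition~\ref{propc8} provides $p_0$ such that \eqref{P3} has it, and $V+1/\eta>0$, for all $p\in(p_0,2)$. For each such $p$, Proposition~\ref{propc9} provides a perforation $O'$ for which \eqref{P4} has it. We put $\Omega:=\ell O'$. The volume of the holes can be taken as small as we wish, so \eqref{i5} holds for $\ell$ small.

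In Steps~1 to~3, constants may depend on $D$, $K$, $b$, $\ve$, but not on $\ell$, $p$, or $u$, unless otherwise stated. The smallness of $\ell$ can thus be decided first.

\step1 \emph{Iteration.} Let $u$ satisfy \eqref{i6}. Put $t_0:=0$ and $A_0:=\ell^{-N/2}/\|G\|$. Given $t_k$ and $A_k$, define $\theta_k:=\ell^pA_k^\eta$ and
$$
v_k(s,y):=A_k^{-1}e^{s/\eta}\,u\big(t_k+\theta_k(1-e^{-s}),\ell y\big)\ .
$$
By homogeneity, $v_k$ solves \eqref{P4}. Assume that $\|v_k(0)-G_{x_k/\ell}\|\le\delta$ for some $x_k\in K'$, which is \eqref{i6} when $k=0$. Then \eqref{c1} holds for $v_k$, and we set
$$
t_{k+1}:=t_k+\theta_k(1-e^{-1})\ ,\qquad A_{k+1}:=e^{-1/\eta}\frac{\|v_k(1)\|}{\|G\|}A_k\ ,\qquad x_{k+1}:=\ell\,Y(v_k(1))\ .
$$
We have $v_{k+1}(0)=\hat v_k(1)$, so that $\|v_{k+1}(0)-G_{x_{k+1}/\ell}\|<\delta/2$. The construction can thus be continued as long as $x_{k+1}\in K'$. Since $\eta<1$, \eqref{c1} also gives
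\begin{equation}
\theta_{k+1}=e^{-1}\theta_k(1+O(\delta))\ ,\qquad |x_{k+1}-x_k-c\,b(x_k)|\le C\ell^{5/2}\ . \label{d1}
\end{equation}
Hence $|x_{k+1}-\Phi_c(x_k)|\le C\ell^{5/2}$. Summing at most $C\ell^{-2}$ such errors, we get
\begin{equation}
|x_{k+j}-\Phi_{jc}(x_k)|\le C\ell^{1/2}\ ,\qquad 0\le jc\le1/\ve+1\ , \label{d2}
\end{equation}
as long as these points are defined.

For $\tau\ge1/2$, $\Phi_\tau(K)$ is contained in $\Phi_{1/2}(K)$, which is a compact subset of $\mathrm{int}\,K$. Let $\ell$ be small and $x_k\in K$. By \eqref{d2} and induction on $j$, the points $x_{k+j}$ with $jc\le2$ are defined and lie in $K'$. Those with $jc\ge1/2$ lie within $C\ell^{1/2}$ of $\Phi_{1/2}(K)$, and thus in $K$. The construction therefore never stops, and
\begin{equation}
\mathrm{dist}(x_k,K)\le C\ell^{1/2}\ \text{ for all } k\ ,\qquad \mathrm{dist}(x_k,\Phi_{1/2}(K))\le C\ell^{1/2}\ \text{ if } kc\ge1/2\ . \label{d3}
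\end{equation}

\step2 \emph{Rate and shape.} By \eqref{d1}, $t_k$ increases to a finite limit $T$ and
\begin{equation}
T-t_k=\theta_k(1+O(\delta))\ . \label{d4}
\end{equation}
In particular $t_1<2T/3<t_2$ for $\ell$ small. Each $t\in[t_{k+1},t_{k+2}]$ can be written as $t=t_k+\theta_k(1-e^{-s})$ with $s\in[1,3]$. By \eqref{c1} and \eqref{d4}, $\|u(t)\|$ and $(T-t)^{1/\eta}$ are then both comparable to $A_k$, with constants depending on $\ell$ and $p$ but not on $k$ or $u$. Thus $T$ is the extinction time and (a) holds on $[t_1,T)$. It extends to $[0,T)$ because $\|u\|$ is non-increasing, $\|u_0\|\le2$, and $T$ is comparable to the fixed number $\theta_0$. The last inequality in \eqref{c1} is (b), after undoing the dilation.

\step3 \emph{Motion.} Let $\sigma_k\in\R$ be defined by $t(\sigma_k)=t_k$, see \eqref{i4}. Then $\sigma_0=-c\log3$, and $\sigma_{k+1}-\sigma_k=c(1+O(\delta))$ by \eqref{d1} and \eqref{d4}. If $\sigma\geq0$ lies in $[\sigma_{k+1},\sigma_{k+2}]$, then $|X(\sigma)-x_k|\le C\ell^2$ by \eqref{c1}. If moreover $\sigma+\tau\in[\sigma_{k+j+1},\sigma_{k+j+2}]$ with $0\le\tau\le1/\ve$ and $j\geq0$, then $|jc-\tau|\le C\delta$. We infer from \eqref{d2} that
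$$
|X(\sigma+\tau)-\Phi_\tau(X(\sigma))|\le C\ell^{1/2}\ .
$$
Also $|X(0)-x_0|\le C\ell^2$, since $\sigma_1<0<\sigma_2$. Together with \eqref{d3}, this gives (c) for $\ell$ small. \qed

\section{Proofs of Theorems~\ref{thm2} and~\ref{thm3}}\label{s5}

We begin with a continuity property.

\begin{lemma}\label{leme1}
In the setting of Theorem~\ref{thm1}, let $u_{0,n}$ be bounded functions satisfying \eqref{i6}, and assume that $u_{0,n}\rightharpoonup u_0$ in $L^2(\Omega)$ with $u_0\in L^\infty(\Omega)$. Then $u_0$ satisfies \eqref{i6}, and the corresponding solutions satisfy $T_n\to T$ and $(U_n,X_n)\to(U,X)$ in $L^2(\Omega)\times\R^N$, locally uniformly in $\sigma\ge0$.
\end{lemma}

\begin{proof}
The condition \eqref{i6} is weakly closed since $K$ is compact. By Proposition~\ref{propb3}, $u_n\to u$ in $C_{loc}((0,\infty);L^2(\Omega))$. Hence $\liminf T_n\ge T$ and $\|u_n(T)\|\to0$. Theorem~\ref{thm1}~(a) gives $(T_n-T)_+\le C\|u_n(T)\|^\eta$, so that $T_n\to T$. The rest follows from \eqref{i4}.
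\end{proof}

Fix a smooth embedding $\Psi$ of $(\R/\mathbb Z)\times\{z\in\R^{N-1}:|z|\le2\}$ into $D$, and use $(\theta,z)$ as coordinates on its image. We take $K:=\{|z|\le1\}$ and a smooth compactly supported field $b$ which, for $|z|\le3/2$, reads
$$
\dot\theta=1\ ,\qquad \dot z=h(\theta,z)\ ,\qquad\text{ with } h(\theta,z)=-z \ \text{ for } |z|\ge3/4\ .
$$
We apply Theorem~\ref{thm1} with $\ve$ small, depending only on $\Psi$ and $h$. The barycenter then has continuous coordinates $(\Theta,Z)(\sigma)\in\R\times\{|z|\le5/4\}$. For $\tau\in[0,2]$, the point $(\Theta,Z)(\sigma+\tau)$ lies within $C\ve$ of the image of $(\Theta,Z)(\sigma)$ by the lifted flow at time $\tau$, where $C$ depends only on $\Psi$ and $h$. In particular,
\begin{equation}
|\Theta(\sigma+\tau)-\Theta(\sigma)-\tau|\le C\ve\ ,\qquad\sigma\ge0\ ,\quad\tau\in[0,2]\ . \label{e1}
\end{equation}
When $x_0=\Psi(0,z)$, we choose the lift with $|\Theta(0)|\le C\ve$.

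\begin{proof}[Proof of Theorem~\ref{thm2}]
We take $h(\theta,z)=-z$.

\medskip\noindent(a) Let $u_0$ satisfy \eqref{i6} and let $f\ne0$ solve \eqref{i3}. We claim that
$$
\big\|U(\sigma)-f/\|f\|\big\|>\ell^{3/2}/2\ ,\qquad\sigma\ge1\ .
$$
Otherwise, by Theorem~\ref{thm1}~(b) and~(c), $f/\|f\|$ satisfies \eqref{i6} with $x_0=X(\sigma)\in K$. But $f/\|f\|$ is the initial value of a solution with separate variables. Its barycenter does not move, which contradicts \eqref{e1}. The claim and Theorem~\ref{thm1}~(a) prove the assertion.

\medskip\noindent(b) By Proposition~\ref{propb3} and Theorem~\ref{thm1}~(a), there is $M\ge\|\G_0\|_\infty$ such that $\|U(\tau)\|_\infty\le M$ for $\tau\in[0,2]$ and all data satisfying \eqref{i6}. Consider the closed bounded convex set
$$
\mathcal Z:=\big\{(z,\rho,\tau)\in\R^{N-1}\times L^2(\R^N)\times\R\ :\ |z|\le1,\ \|\rho\|\le\ell^{3/2}/2,\ |\tau-1|\le1/2\big\}\ .
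$$
To $(z,\rho,\tau)\in\mathcal Z$ we associate $x_0:=\Psi(0,z)$ and $u_0:=\min\{(\G_{x_0}+\rho)_+,M\}\mathbf 1_\Omega$, which satisfies \eqref{i6} by \eqref{i5}. With the corresponding solution, we define
$$
\Lambda(z,\rho,\tau):=\big(Z(\tau),\ U(\tau)-\G_{X(\tau)},\ \tau+1-\Theta(\tau)\big)\ .
$$
We have $|Z(\tau)|\le e^{-1/2}+C\ve$ and $|\Theta(\tau)-\tau|\le C\ve$. Together with Theorem~\ref{thm1}~(b), this shows that $\Lambda(\mathcal Z)\subset\mathcal Z$. The map $\Lambda$ is continuous and compact by Lemma~\ref{leme1}, and Schauder's theorem provides a fixed point.

At this point $\Theta(\tau)=1$ and $Z(\tau)=z$, so that $X(\tau)=x_0$ and $U(\tau)=\G_{x_0}+\rho$. As $U(\tau)$ takes its values in $[0,M]$ and vanishes outside $\Omega$, it coincides with $u_0$. In other words, $u(t_*)=Au_0$ with $t_*:=t(\tau)\in(0,T)$ and $A>0$. Put $\lambda:=A^\eta$. Homogeneity and uniqueness give $u(t_*+\lambda t)=Au(t)$ for $t\ge0$. Comparing the extinction times, we find $t_*=(1-\lambda)T$, whence $\lambda\in(0,1)$ and the announced identity. By \eqref{e1}, $u$ does not have separate variables.
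\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Since $N-1\ge2$, a small box $R=[-a,a]\times R'$, with $R'=[-a,a]^{N-2}$, can be deformed into Smale's horseshoe \cite{Sm67} by an isotopy within $\{|z|<1/2\}$. We choose $h$ so that it generates this isotopy. The return map $P$ to the section $\{\theta=0\}$ then has the following property. There are disjoint compact intervals $I_0,I_1\subset(-a,a)$ such that, for $i\in\{0,1\}$ and $R_i:=I_i\times R'$, the image $P(R_i)$ lies in $\R\times\mathrm{int}\,R'$, one of the two faces $\partial I_i\times R'$ is mapped into $\{z_1<-a\}$, and the other one into $\{z_1>a\}$. Let $\Sigma_0$ and $\Sigma_1$ be disjoint compact neighborhoods of $R_0$ and $R_1$ in the section. We use the connectedness argument for topological horseshoes, compare \cite{KY01}.

For $\alpha\in[-a,a]$, consider the solution with $u_0:=\G_{x_0}\mathbf 1_\Omega$ and $x_0:=\Psi(0,(\alpha,0))$. Define
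$$
\tau_0:=0\ ,\qquad\tau_{k+1}:=\tau_k+k+1-\Theta(\tau_k)\ ,\qquad Z_k(\alpha):=Z(\tau_k)\ .
$$
By \eqref{e1} and induction, $|\Theta(\tau_k)-k|\le C\ve$ for all $k$. Consequently,
\begin{equation}
|Z_0(\alpha)-(\alpha,0)|\le C\ve\ ,\qquad |Z_{k+1}(\alpha)-P(Z_k(\alpha))|\le C\ve\ . \label{e2}
\end{equation}
Each $Z_k$ is continuous by Lemma~\ref{leme1}.

Say that a compact interval $J\subset[-a,a]$ is \emph{$k$-good} if $Z_k(J)\subset\R\times R'$ and the first component of $Z_k$ maps $J$ onto a set containing $I_0\cup I_1$. For $\ve$ small, $J_0:=[-a,a]$ is $0$-good. Let $J_k$ be $k$-good and put $i_0:=0$. There is a compact subinterval $J_{k+1}\subset J_k$ which $Z_k$ maps into $R_{i_k}$, its endpoints being sent to the two faces $\partial I_{i_k}\times R'$. By \eqref{e2}, $J_{k+1}$ is $(k+1)$-good, provided $\ve$ is small in terms of $P$ only. For $\alpha\in\bigcap_kJ_k$, we thus have $Z(\tau_k)\in R_{i_k}$ for all $k$.

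Finally, \eqref{e1} implies that $\Theta(\sigma)\to\infty$ as $\sigma\to\infty$, and that $|\sigma-\tau_k|\le C\ve$ whenever $\Theta(\sigma)=k$. At any such time $|Z(\sigma)-Z(\tau_k)|\le C\ve$, and therefore $X(\sigma)\in\Sigma_{i_k}$ for $\ve$ small.
\end{proof}

\end{document}
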